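# A short proof of rigidity for multi-cut β-ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Yiting Li's theorem that multi-cut β-ensembles are rigid in the bulk and at the extreme edges. The only probabilistic input is the conditional law of one particle given the others. The rest is the maximum principle and calculus. We use no loop equation, no large deviation estimate and no one-cut result. The proof also removes the analyticity assumption on the potential, gives polylogarithmic errors, and locates the particles near the inner edges.

## 1. Introduction

### 1.1 The theorem

Fix $\beta>0$ and a potential $V:\mathbb R\to\mathbb R$ satisfying

**(H1)** $V$ is continuous and $\liminf_{|x|\to\infty}V(x)/\log|x|>2$.

The β-ensemble is the probability measure on $\{x_1\le\dots\le x_N\}$ with density proportional to
$$
\prod_{i<j}|x_i-x_j|^\beta\prod_{i}e^{-N\beta V(x_i)/2}. \tag{1}
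$$
The equilibrium measure is the probability measure minimizing $\int V\,d\mu-\iint\log|x-y|\,d\mu(x)\,d\mu(y)$. We assume:

**(H2)** The equilibrium measure has a density $\rho$ that is Hölder continuous on $\mathbb R$. Its support is $\sigma=\bigcup_{i=1}^q[A_i,B_i]$, where $A_1<B_1<\dots<A_q<B_q$.

For $z\in\mathbb C$ and $x\in\mathbb R$, put
$$
g(z)=\int\log|z-s|\,\rho(s)\,ds,\qquad \zeta(x)=\tfrac12V(x)-g(x)-\min_{\mathbb R}\big(\tfrac12V-g\big).
$$
Thus $\zeta\ge0$. The Euler–Lagrange condition for the equilibrium measure says that $\zeta=0$ on $\sigma$ [ST, Theorem I.1.3]. Our last assumption is non-criticality:

**(H3)** $V\in C^2$, $\ \zeta>0$ off $\sigma$, and $\rho(x)\asymp\operatorname{dist}(x,\partial\sigma)^{1/2}$ on $\sigma$.

Here $\partial\sigma=\{A_1,B_1,\dots,A_q,B_q\}$. Define
$$
\Phi(x)=\int_{-\infty}^x\rho,\qquad \eta_k=\inf\{x:\Phi(x)=k/N\},\qquad \hat k=\min(k,N+1-k),
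$$
and let $m_0=0$ and $m_i=\Phi(B_i)$ for $1\le i\le q$.

**Theorem 1.** *Assume (H1)–(H3). Let $0<\alpha<\frac13\min_i(m_i-m_{i-1})$, $\epsilon>0$ and $0<\gamma<\min(\epsilon,1)$. For all large $N$ and all $1\le i\le q$,*
$$
\mathbb P\Big(\exists k\in[(m_{i-1}+\alpha)N,(m_i-\alpha)N]:\ |x_k-\eta_k|>N^{-1+\epsilon}\Big)<e^{-N^\gamma},
$$
$$
\mathbb P\Big(\exists k\in[1,\alpha N]\cup[(1-\alpha)N,N]:\ |x_k-\eta_k|>N^{-2/3+\epsilon}\,\hat k^{-1/3}\Big)<e^{-N^\gamma}.
$$

The main theorem of Li [L] is this conclusion, for some unspecified $\gamma>0$, under the following stronger hypotheses. The potential is real analytic and satisfies (H1) and $\inf V''>-\infty$. Further, $\zeta>0$ off $\sigma$, and $\rho(x)=r(x)\prod_i\sqrt{x-A_i}\sqrt{x-B_i}$ on $\sigma$, where the analytic factor $r$ has no zero on $\sigma$. Such a density is $\frac12$-Hölder and comparable to $\operatorname{dist}(x,\partial\sigma)^{1/2}$ on $\sigma$. So Theorem 1 contains Li's theorem.

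### 1.2 Previous results

For $q=1$, rigidity is due to Bourgade, Erdős and Yau [BEY1, BEY2, BEY3]. Their proof combines loop equations, convexification of the Hamiltonian, logarithmic Sobolev inequalities and an induction on scales. Bourgade, Mody and Pain [BMP] found a more direct approach through the hierarchy of loop equations. For analytic one-cut potentials they obtain the optimal error $C(\log N)N^{-2/3}\hat k^{-1/3}$ for $\hat k\gg\log N$, outside an event of polynomially small probability. Recent local laws such as [DLP, BSZ] also use loop equations.

For $q>1$, Li [L] decouples the cuts and applies the Bourgade–Erdős–Yau theorem in each cut. The decoupling rests on the multi-cut expansions of Shcherbina [S] and of Borot and Guionnet [BG]. Peilen [P] proved local energy laws and fluctuation bounds in the bulk for non-analytic multi-cut potentials, using screening, transport and an induction on scales. I know of no proof other than Li's of the full bulk and edge statement for $q>1$.

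### 1.3 What is new

The main contribution is the proof. It is self-contained, works in the same way for every $q\ge1$, and uses none of the results in §1.2. We derive Theorem 1 from the following estimate, which does not need (H3).

**Theorem 2.** *Assume (H1) and (H2). There are $C$ and $N_0$, depending only on $V$ and $\beta$, with the following property. If $N\ge N_0$ and $\log N\le t\le N$, then with probability at least $1-CN^2e^{-\beta t/2}$,*
$$
\max_j\zeta(x_j)\le \frac tN
\qquad\text{and}\qquad
\sup_{x\in\mathbb R}\big|\#\{j:x_j\le x\}-N\Phi(x)\big|\le 6\,t\log N. \tag{2}
$$

Under (H3), Proposition 4 turns (2) into a bound for every particle, including those near the inner edges. Taking $t$ to be a large multiple of $\log N$ replaces the factor $N^\epsilon$ in Theorem 1 by $C\log^2N$, with failure probability any prescribed negative power of $N$. For $q=1$ this is one logarithm short of the optimal bound of [BMP].

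The proof of Theorem 2 has three steps.

1. Given the other particles, each particle nearly maximizes a weighted polynomial whose zeros are those other particles.
2. Hence $u(z)=\sum_j\log|z-x_j|-Ng(z)$ is close to its global maximum on a small circle around each particle. Outside these circles $u$ is superharmonic, so it is close to its maximum everywhere outside them.
3. A nearly constant potential $u$ forces the counting function to be close to $N\Phi$.

**Sources of the ideas.** Step 1 is a form of Ameur's method of random Lagrange polynomials, introduced to prove separation and localization for planar Coulomb gases [A1, A2]; see also Thoma [Th]. Ameur, Marceca and Romero [AMR] applied it to the Gaussian β-ensemble, obtaining separation and, for $\beta\gtrsim\log N$, equidistribution. The principle that nodes with small Lagrange polynomials have small discrepancy goes back to Erdős [E], Blatt [Bl] and Totik [To]; see also Tao [Ta, Theorem 4.1]. Step 3 is a version of Pleijel's inversion formula [Pl]. To my knowledge, it has not been observed before that these ideas give rigidity at every fixed temperature. We prove everything we need from them.

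Below, $c$ and $C$ denote positive constants depending only on $V$ and $\beta$, and $N$ is large in terms of $V$ and $\beta$.

## 2. Proof of Theorem 2

### Preliminaries

The function $g$ is continuous and subharmonic on $\mathbb C$ and harmonic off $\sigma$, and $g(z)=\log|z|+o(1)$ at infinity. It is also Lipschitz on $\mathbb C$. Indeed, for $z=x+iy$ with $y\ne0$, subtracting $\rho(x)$ from $\rho(s)$ on $|s-x|\le1$ gives
$$
|\nabla g(z)|=\Big|\int\frac{\rho(s)\,ds}{s-z}\Big|\le 1+\int_{x-1}^{x+1}\frac{|\rho(s)-\rho(x)|}{|s-x|}\,ds+\pi\rho(x)\le L
$$
for a constant $L$, by (H2).

By (H1), $\zeta(x)\ge c\log|x|$ for large $|x|$. So there is $R\ge1$ such that, for large $N$,
$$
\sigma\subset\{\zeta\le1\}\subset[-R,R],\qquad \int_{\mathbb R}e^{-\beta N\zeta/2}\,dx\le C. \tag{3}
$$

The next lemma is a classical estimate of Bernstein–Walsh type. Put $K=e^L+L$.

**Lemma 3.** *Let $p\ne0$ be a polynomial of degree at most $N$, and let $f=|p|e^{-Ng}$. Then $\|f\|:=\sup_{\mathbb C}f$ is attained on $\sigma$, and*
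$$
|f(z)-f(w)|\le KN\|f\|\,|z-w|\qquad(z,w\in\mathbb C).
$$

*Proof.* The function $\log f$ is subharmonic off $\sigma$ and bounded above near infinity. The maximum principle on the Riemann sphere gives the first claim.

On the circle of radius $1/N$ about $z$ we have $|p|\le\|f\|e^{Ng(z)+L}$. Cauchy's estimate gives $|p'(z)|e^{-Ng(z)}\le e^LN\|f\|$. Hence the local Lipschitz constant of $f$ at $z$ is at most
$$
|p'(z)|e^{-Ng(z)}+NLf(z)\le KN\|f\|.\qquad\square
$$

We apply the lemma to
$$
F(z)=e^{-Ng(z)}\prod_{i}|z-x_i|\qquad\text{and}\qquad f_j(z)=e^{-Ng(z)}\prod_{i\ne j}|z-x_i|.
$$

### Step 1. Each particle is nearly optimally placed

The event (2) does not depend on the labelling of the particles. We may therefore regard (1) as a density on all of $\mathbb R^N$.

Fix $j$ and condition on $(x_i)_{i\ne j}$. This determines $f_j$. By (1) and the definition of $\zeta$, the conditional density of $x_j$ is $\psi_j^\beta/\int_{\mathbb R}\psi_j^\beta$, where
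$$
\psi_j(x)=\frac{f_j(x)}{\|f_j\|}\cdot e^{-N\zeta(x)}.
$$
Both factors on the right are at most $1$.

By Lemma 3, $f_j$ attains its maximum at a point of $\sigma$, and $f_j\ge\|f_j\|/2$ within distance $1/(2KN)$ of that point. For large $N$ this neighbourhood contains a subinterval of $\sigma$ of length $1/(2KN)$. Since $\zeta=0$ on $\sigma$,
$$
\int_{\mathbb R}\psi_j^\beta\ge\frac{2^{-\beta}}{2KN}.
$$
On the other hand, $\psi_j\le e^{-N\zeta}$, so (3) gives
$$
\int_{\{\psi_j<e^{-t}\}}\psi_j^\beta\le e^{-\beta t/2}\int_{\mathbb R} e^{-\beta N\zeta/2}\le Ce^{-\beta t/2}.
$$
Therefore $\mathbb P(\psi_j(x_j)<e^{-t})\le CNe^{-\beta t/2}$. By a union bound, with probability at least $1-CN^2e^{-\beta t/2}$,
$$
f_j(x_j)\ge e^{-t}\|f_j\|\quad\text{and}\quad\zeta(x_j)\le t/N\qquad\text{for all }j. \tag{4}
$$

This gives the first half of (2). The rest of the proof is deterministic, and we assume (4) throughout. Since $t\le N$, (3) shows that all particles lie in $[-R,R]$.

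### Step 2. The potential is nearly constant

Let $\delta=e^{-t}/(2KN)$, and note that $\delta\le1/N$. By (4) and Lemma 3, on the circle $|z-x_j|=\delta$,
$$
f_j(z)\ge(e^{-t}-KN\delta)\|f_j\|=\tfrac12e^{-t}\|f_j\|.
$$
We have $F(z)=|z-x_j|f_j(z)$, and $\|F\|$ is attained on $\sigma$. So $\|F\|\le2R\|f_j\|$. On each of the $N$ circles it follows that
$$
F(z)\ge\frac{\delta e^{-t}}{4R}\|F\|=\frac{e^{-2t}}{8KRN}\|F\|\ge e^{-4t}\|F\|, \tag{5}
$$
where we used $e^t\ge N\ge8KR$.

Let $\nu=\sum_j\delta_{x_j}-N\rho(s)\,ds$, a signed measure of total mass zero, and set
$$
u(z)=\log F(z)=\int\log|z-s|\,d\nu(s).
$$
Near infinity $u$ is harmonic, with $u(\infty)=0$. Let $\Omega$ be the Riemann sphere with the closed discs $|z-x_j|\le\delta$ removed. We do not need the discs to be disjoint.

The function $u$ is continuous on $\overline\Omega$. It is superharmonic in $\Omega$, because $\Omega$ contains no particle and $-Ng$ is superharmonic. The boundary of $\Omega$ lies in the union of the circles. By the minimum principle, (5) holds throughout $\Omega$. In particular,
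$$
\log\|F\|-4t\le u(z)\le\log\|F\|\qquad\text{whenever }\operatorname{Im}z>1/N. \tag{6}
$$

Put $S(z)=\int(s-z)^{-1}d\nu(s)$. In the upper half-plane $u$ is harmonic and $|\nabla u|=|S|$. The gradient of a harmonic function at the centre of a disc is at most its oscillation on the disc divided by the radius. Applying this to the disc of radius $y/2$ about $x+iy$, we obtain from (6) the local law
$$
|S(x+iy)|\le\frac{8t}{y}\qquad(x\in\mathbb R,\ y\ge2/N). \tag{7}
$$
Since $\nu$ has mass zero and is supported in $[-R,R]$, we also have, for $z=x+iy$ with $y>0$,
$$
|S(z)|=\Big|\int\frac{s}{z(s-z)}\,d\nu(s)\Big|\le\frac{2NR}{y^2}. \tag{8}
$$

### Step 3. Counting the particles

The odd function $\arctan a+a/(1+a^2)$ has derivative $2/(1+a^2)^2$ and tends to $\pi/2$ at $+\infty$. With the convention $\operatorname{sgn}0=-1$, this gives
$$
\Big|\frac\pi2\operatorname{sgn}a-\arctan a-\frac a{1+a^2}\Big|=\int_{|a|}^\infty\frac{2\,db}{(1+b^2)^2}\le\frac{\pi}{1+a^2}. \tag{9}
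$$

Fix $x\in\mathbb R$, let $h=2/N$, and substitute $a=a(s)=(s-x)/h$. Since $\nu$ has mass zero, $\int\frac\pi2\operatorname{sgn}a\,d\nu=-\pi\,\nu((-\infty,x])$. So (9) implies
$$
\pi\,|\nu((-\infty,x])|\le\Big|\int\arctan a\,d\nu\Big|+\Big|\int\frac{a\,d\nu}{1+a^2}\Big|+\pi\int\frac{d|\nu|}{1+a^2}. \tag{10}
$$

For the first term, use $\arctan a(s)=\int_h^\infty\operatorname{Re}\frac1{s-x-iy}\,dy$. Applying (7) for $y\le N$ and (8) for $y>N$, we get
$$
\Big|\int\arctan a\,d\nu\Big|\le\int_h^\infty|S(x+iy)|\,dy\le16\,t\log N+2R.
$$

For the other two terms, note that
$$
\int\frac{a+i}{1+a^2}\,d\nu=hS(x+ih),
$$
which has modulus at most $8t$ by (7). Taking real parts bounds the second term of (10) by $8t$. Taking imaginary parts and using $|\nu|=\nu+2N\rho\,ds$ gives
$$
\int\frac{d|\nu|}{1+a^2}\le8t+2N\pi h\|\rho\|_\infty=8t+4\pi\|\rho\|_\infty.
$$

Altogether, $|\nu((-\infty,x])|\le\frac{16}\pi t\log N+Ct\le6\,t\log N$ for large $N$, uniformly in $x$ and $t$. This proves Theorem 2. $\square$

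## 3. From counting to positions

It remains to invert $\Phi$. We return to ordered particles, which are almost surely distinct. Put
$$
d_k=\min_{0\le i\le q}|k-Nm_i|,
$$
and let $E_0=\{A_1\}$, $E_q=\{B_q\}$, and $E_i=\{B_i,A_{i+1}\}$ for $0<i<q$.

**Proposition 4.** *Assume (H1)–(H3). Let $\log N\le t\le N$ and $D=6\,t\log N$, and suppose that $x_1<\dots<x_N$ satisfy (2). Then for every $k$:*

*(a) If $d_k\ge2D$, then $|x_k-\eta_k|\le CDN^{-2/3}d_k^{-1/3}$.*

*(b) If $|k-Nm_i|<2D$, then both $x_k$ and $\eta_k$ lie within $C(D/N)^{2/3}$ of $E_i$.*

*Proof.* Evaluating (2) at $x=x_k$ gives
$$
|\Phi(x_k)-\Phi(\eta_k)|=|\Phi(x_k)-k/N|\le D/N. \tag{11}
$$

(a) For every real $x$,
$$
\min_i|\Phi(x)-m_i|\le C\rho(x)^3. \tag{12}
$$
Off $\sigma$ the left side vanishes. On $\sigma$ it is at most $C\operatorname{dist}(x,\partial\sigma)^{3/2}\le C\rho(x)^3$, by (H3).

For $x$ between $x_k$ and $\eta_k$, (11) and the monotonicity of $\Phi$ show that the left side of (12) is at least $(d_k-D)/N\ge d_k/(2N)$. So $\rho\ge c(d_k/N)^{1/3}$ on that interval, and
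$$
D/N\ge|\Phi(x_k)-\Phi(\eta_k)|\ge c\,(d_k/N)^{1/3}|x_k-\eta_k|.
$$

(b) We claim that
$$
|\Phi(x)-m_i|+\zeta(x)\ge c\operatorname{dist}(x,E_i)^{3/2}\qquad(|x|\le R). \tag{13}
$$
The left side is continuous and, by (H3), vanishes only on $E_i$. By compactness it suffices to prove (13) near each $b\in E_i$. Suppose that $b$ is the right endpoint of a cut; left endpoints are symmetric.

For small $v>0$, (H3) gives $m_i-\Phi(b-v)=\int_{b-v}^b\rho\ge cv^{3/2}$. This proves (13) to the left of $b$. To the right of $b$, for small $v>0$,
$$
\zeta''(b+v)=\tfrac12V''(b+v)+\int\frac{\rho(s)\,ds}{(b+v-s)^2}\ge-C+\frac1{4v^2}\int_{b-v}^b\rho\ge cv^{-1/2}.
$$
Thus $\zeta$ is convex on some interval $[b,b+v_0]$. Its minimum there is $\zeta(b)=0$, so $\zeta'\ge0$ on $(b,b+v_0]$. Integrating twice gives $\zeta(b+v)\ge cv^{3/2}$. This proves (13).

By (2) and (3), $|x_k|\le R$. By (2) and (11), the left side of (13) at $x_k$ is at most $(3D+t)/N\le4D/N$. At $\eta_k\in\sigma$ it is at most $2D/N$. This proves (b). $\square$

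For $0<i<q$, both points of $E_i$ are needed in (b), since particles near an inner edge can lie on either side of the gap [Be].

**Proof of Theorem 1.** Choose $\theta$ with $\gamma<\theta<\min(\epsilon,1)$, and take $t=N^\theta$. Then $D=6N^\theta\log N$ is both $o(N^\epsilon)$ and $o(N)$. By Theorem 2, for large $N$, Proposition 4 applies outside an event of probability at most
$$
CN^2e^{-\beta N^\theta/2}<e^{-N^\gamma}.
$$

In the bulk range, $d_k\ge\alpha N\ge2D$. Part (a) gives
$$
|x_k-\eta_k|\le C\alpha^{-1/3}D/N\le N^{-1+\epsilon}.
$$

In the edge range, the minimum defining $d_k$ is attained at $i=0$ or $i=q$, and $d_k\in\{\hat k,\hat k-1\}$. If $d_k\ge2D$, part (a) gives $|x_k-\eta_k|\le CDN^{-2/3}\hat k^{-1/3}$. Otherwise $\hat k\le3D$. Since $E_0$ and $E_q$ are single points, part (b) then gives
$$
|x_k-\eta_k|\le C(D/N)^{2/3}\le CDN^{-2/3}\hat k^{-1/3}.
$$
In both cases the bound is at most $N^{-2/3+\epsilon}\hat k^{-1/3}$ for large $N$. $\square$

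**Remark.** The number of cuts plays no role in Section 2. Step 1 compares each particle with its best position in all of $\sigma$, so it already accounts for moves between cuts. Control of the number of particles in each cut, which is an input in [L], follows here from (2) by taking $x$ in a gap.
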